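\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\pd}{\partial}
\newcommand{\Hc}{\dot H^{\frac12,\sigma}}
\newtheorem{lemma}{Lemma}
\newtheorem{kor}{Corollary}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[gKP-II equations at critical regularity]{The generalized
Kadomtsev-Petviashvili-II equations at critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every integer $l\ge3$ we prove that the equation
$$u_t+u_{xxx}+\pd_x^{-1}u_{yy}=(u^l)_x$$
is locally well-posed in the scale invariant space
$\dot H^{\frac12,\frac{l-3}{2(l-1)}}(\R^2)$, and that small solutions are global and scatter.
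Among the anisotropic Sobolev spaces used by Gr\"unrock we determine exactly those in which the
flow is analytic. The main tool is a bilinear estimate in $V^2$ without logarithmic loss, which
we derive from a smoothing effect across the cones $x+\frac{y^2}{4t}=const$.
\end{abstract}

\maketitle

Continuing the work of Kenig and Ziesler \cite{KZa}, \cite{KZb} and of Gr\"unrock \cite{G}, this
note deals with the generalized Kadomtsev-Petviashvili-II equation (gKP-II)
\begin{equation}\label{gKP}
u_t+u_{xxx}+\pd_x^{-1}u_{yy}=(u^l)_x
\end{equation}
of integer degree $l\ge3$, under the initial condition
\begin{equation}\label{CP}
u(x,y,0)=u_0(x,y),\qquad (x,y)\in\R^2 .
\end{equation}
Results for smoother or weighted data are due to Saut \cite{S}, I\'orio and Nunes \cite{IN}, and
Hayashi, Naumkin, and Saut \cite{HNS}. In the quadratic case $l=2$ the critical space was reached
by Hadac, Herr, and Koch \cite{HHK}.

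\medskip

We write $\xi=(k,\eta)$ for the frequency dual to $(x,y)$ and $\lb k\rb=(1+k^2)^{\frac12}$. Our
data spaces are weighted $L^2$-spaces on the Fourier side. The usual anisotropic spaces
$\dot H^{s_1,s_2}$ and $H^{s_1,s_2}$ have the weights $|k|^{s_1}|\eta|^{s_2}$ and
$\lb k\rb^{s_1}\lb\eta\rb^{s_2}$. The space $H^{(s)}$ of \cite{G}, $s=(s_1,s_2,\e)$, has the weight
$$m_s(k,\eta)=\lb k\rb^{s_1+2s_2+\e}+\lb k\rb^{s_1}\lb\eta\rb^{s_2}\lb k^{-1}\eta\rb^{\e}.$$
Throughout,
$$q:=l-1,\qquad \sigma:=\frac{l-3}{2(l-1)}=\frac12-\frac1q .$$
The scaling $u\mapsto\mu^{\frac2q}u(\mu x,\mu^2y,\mu^3t)$ of \eqref{gKP} preserves the norm of
$\dot H^{s_1,s_2}$ if $s_1+2s_2=\frac12+2\sigma$, in particular that of $\Hc$.\footnote{As with
$\dot H^{\frac12}(\R)$, the elements of $\Hc$ are identified with their Fourier transforms, or
with their $x$-derivatives. The solutions constructed below are genuine functions of $(x,y,t)$.}
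To our knowledge the best result so far is that of \cite{G}: local well-posedness in $H^{(s)}$ for
$s_1>\frac12$, $s_2\ge\sigma$, and $0<\e\le\min(s_1,1)$. It improves the conditions
$s_1>\frac34$, $\e>\frac12$ found in \cite{KZa} for $l=3$. All these spaces are subcritical.

\medskip

The proof in \cite{G} combines Hadac's bilinear $L^2$-estimate \cite{H} with the maximal function
estimate of \cite{KZa}, which is local in time and loses a little regularity. We do without the
latter and work in the spaces $U^p$ and $V^2$ of \cite{KT}, \cite{HHK}. The difficulty is that the
bilinear estimate is needed with its high frequency factor in $V^2$. There the version in
\cite{HHK} loses a logarithm of the ratio of the frequencies, and for $l=3$ nothing compensates
for this loss. Candy \cite{C} removed such losses for a general class of phase functions by
induction on scales, and Candy and Herr \cite{CH} applied his result to wave maps. We prove an
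estimate of this kind for KP-II by a different and short argument, based on a Kato type identity
adapted to the kernel of the free group.

Let $W(t)$ be this group, with symbol $e^{it\phi(\xi)}$, $\phi(\xi)=k^3-\frac{\eta^2}{k}$, and let
$\LL=\pd_t+\pd_x^3+\pd_x^{-1}\pd_y^2$. The symbol $L^p$ refers to space-time, and $\|\cdot\|_2$ is
the norm of $L^2_{xy}$. The atomic space $U^p$ is generated by the right-continuous functions
$\sum_j1_{I_j}(t)W(t)f_j$, where $(I_j)$ is a finite partition of $\R$ into intervals and
$\sum_j\|f_j\|_2^p\le1$. A right-continuous function $u$ belongs to $V^2$ if $W(-t)u(t)$ has bounded
quadratic variation in $L^2_{xy}$; its norm is this variation plus $\sup_t\|u(t)\|_2$. These are the
spaces of \cite{HHK} with the free solutions adjoined.

For $N,M\in2^{\Z}$ let $P_N$ be the sharp Fourier projection onto $\{N\le|k|<2N\}$, and $P_{N,M}$
the one onto the \emph{block} $\{N\le|k|<2N,\ M\le|\eta|<2M\}$. We put $u_{N,M}=P_{N,M}u$. Given a
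weight $m$, the space $X_m$ consists of the series $u=\sum u_{N,M}$ with terms continuous in time and
$$\|u\|_{X_m}^2:=\sum_{N,M}m(N,M)^2\|u_{N,M}\|_{U^2}^2+\|u\|_*^2<\infty .$$
Here $\|u\|_*^2:=\sum_{N,M}N^{-2}\|\LL u_{N,M}\|_{L^2}^2$ if $l=3$, and $\|u\|_*:=0$ if $l\ge4$. For the
critical weight
$$m_0(N,M):=N^{\frac12}M^{\sigma}$$
we simply write $X$. The space of restrictions to a time interval $I\ni0$ is $X_m(I)$. A solution of
\eqref{gKP}, \eqref{CP} on $I$ is a function satisfying $u=W(t)u_0+\NN_I(u,\dots,u)$ there, where
$$\NN_I(u_1,\dots,u_l)(t):=\int_0^tW(t-t')1_I(t')\,\pd_x(u_1\cdots u_l)(t')\,dt' .$$
Our main results are the following.

\begin{theorem}\label{crit}
Let $l\ge3$ and $H=\Hc$, and let $m$ be the weight of $H$.
\begin{enumerate}[(i)]
\item If $\|u_0\|_H$ is sufficiently small, then \eqref{gKP}, \eqref{CP} has a unique global solution
$u\in X_m(\R)$. It lies in $L^{3(l-1)}(\R^3)$, and there are $u_\pm\in H$ with
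$\|u(t)-W(t)u_\pm\|_H\to0$ as $t\to\pm\infty$.
\item For every point of $H$ there are a neighbourhood and a time $T>0$ such that each $u_0$ in this
neighbourhood gives rise to a unique solution $u\in X_m([-T,T])$.
\end{enumerate}
In both cases $u$ is continuous with values in $H$, and the map $u_0\mapsto u$ is analytic.
\end{theorem}

\begin{theorem}\label{inhom}
Theorem \ref{crit} remains true for the following spaces $H$.
\begin{enumerate}[(a)]
\item $H=H^{(s)}$, where $s_2\ge0$, $0\le\e\le\min(s_1,1)$, and
\begin{equation}\label{range}
s_2+\e\ge\sigma,\qquad s_1+2s_2+\e\ge\tfrac12+2\sigma .
\end{equation}
\item $H=H^{s_1,s_2}$, where $s_1\ge\frac12$ and $s_2\ge\sigma$.
\end{enumerate}
If both inequalities in \eqref{range}, respectively in (b), are strict, then $T$ can be chosen
uniformly on bounded subsets of $H$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $s_2\ge0$ and $0\le\e\le\min(s_1,1)$, and let $H=H^{(s)}$, or let $\e=0$ and $H=H^{s_1,s_2}$. Let
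$T>0$, and let $S$ be a map from a ball around $0$ in $H$ into $C([0,T],H)$ which agrees with the
flow of Theorem \ref{crit} on data that are small in $\Hc$.
\begin{enumerate}[(a)]
\item If \eqref{range} is violated, then $S$ is not $l$ times Fr\'echet differentiable at $0$.
\item If only the first inequality in \eqref{range} is violated, then $S$ is not uniformly continuous
on any neighbourhood of $0$.
\end{enumerate}
\end{theorem}

Thus gKP-II has an analytic local flow in $H^{(s)}$ if and only if \eqref{range} holds. The range of
\cite{G} lies in the part of \eqref{range} where both inequalities are strict. The second condition in
\eqref{range} is the one predicted by scaling. The first one shows that the total number of
$y$-derivatives cannot be less than $\sigma$, however large $s_1$ is; the necessity of such individual
bounds was left open in \cite{G}. For the cubic equation we obtain well-posedness in
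$H^{\frac12,0}$ and $\dot H^{\frac12,0}$, which is the endpoint of the counterexamples in
\cite[Theorem 4.1]{KZa}. We do not classify the spaces $H^{s_1,s_2}$ with $s_1<\frac12$ and
$s_2>\sigma$, and we do not exclude a merely continuous flow outside the range \eqref{range}.

\medskip

The positive results will follow from one multilinear estimate. We call a weight $m$
\emph{admissible} if it is nondecreasing in both variables, $m(2N,2M)\ls m(N,M)$, $m\gs m_0$, and
\begin{equation}\label{sub}
m(N,M)\,m(N',M')\le m(N,M')\,m(N',M)\qquad\text{for }N'\le N,\ M'\le M .
\end{equation}
The letter $\delta$ denotes small positive exponents, which may be decreased finitely many times.

\begin{theorem}\label{mult}
Let $m$ be admissible, and let $I\ni0$ be an interval of length $T\le\infty$. Then, uniformly in $I$,
\begin{equation}\label{multest}
\|\NN_I(u_1,\dots,u_l)\|_{X_m}\ls\prod_{j=1}^l\|u_j\|_{X_m}.
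\end{equation}
If two of the $u_j$ have their Fourier supports in a finite union $\cS$ of blocks, the right hand side
may be multiplied by $C_{\cS}T^\delta$. It may be multiplied by $CT^\delta$ for arbitrary $u_j$ if, for all
small $\delta>0$,
\begin{equation}\label{subcrit}
\sum_{N,M}\Big(NM+\frac{M^2}N\Big)^{\delta}\,\frac{m_0(N,M)}{m(N,M)}<\infty .
\end{equation}
\end{theorem}

We begin with the properties of $U^p$ and $V^2$ that we need; see \cite[Section 2]{HHK}. For
$2<p<\infty$ we have $U^2\subset V^2\subset U^p\subset L^\infty_tL^2_{xy}$, and $W(-t)u(t)$ converges as
$t\to\pm\infty$ for $u$ in these spaces. Complex conjugation, multiplication by $1_I$, and bounded
Fourier multipliers in $\xi$ act boundedly on them. For $F\in L^1_tL^2_{xy}$,
\begin{equation}\label{dual}
\Big\|\int_0^tW(t-t')F(t')\,dt'\Big\|_{U^2}\ls\sup_{\|w\|_{V^2}\le1}\Big|\int_{\R^3}Fw\Big| .
\end{equation}
Let $Q_{<\mu}$ be a smooth cutoff to $|\tau-\phi(\xi)|\le\mu$, equal to one for
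$|\tau-\phi(\xi)|\le\frac\mu2$, and let $Q_{\ge\mu}=1-Q_{<\mu}$. Both operators are uniformly bounded on
$U^p$ and $V^2$. The embeddings $\dot B^{1/2}_{2,1}\subset U^2\subset V^2\subset\dot B^{1/2}_{2,\infty}$ for
$W(-t)u(t)$ give
\begin{equation}\label{mod}
\|Q_{\ge\mu}u\|_{L^2}\ls\mu^{-\frac12}\|u\|_{V^2},\qquad
\|Q_{\ge\mu}u\|_{U^2}\ls\mu^{-\frac12}\|\LL u\|_{L^2}.
\end{equation}
By the transfer principle, $L^p_t$-estimates for free solutions extend to $U^p$, and bilinear
$L^2$-estimates extend to $U^2$ in each factor. Finally, if $A$ is a linear map into a Hilbert space, then
\begin{equation}\label{interp}
\|A\|_{V^2\to\cdot}\ls\|A\|_{U^2\to\cdot}^{\frac12}\,\|A\|_{U^{8/3}\to\cdot}^{\frac12}.
\end{equation}
To see this, fix a partition, interpolate between $\ell^2(L^2_{xy})$ and $\ell^{8/3}(L^2_{xy})$, and use
$V^2\subset U^{16/7}$.

Next we recall the linear estimates. Fix a real even $\chi\in C_c^\infty(\{\frac12<|k|<4\})$ with $\chi=1$
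for $1\le|k|\le2$, and let $K$ be the convolution kernel of $W(t)\chi(D_x)^2$. The $\eta$-integral is
Gaussian, so that
$$K=c\,|t|^{-\frac12}\int e^{i(kZ+tk^3)}e^{-i\frac\pi4\operatorname{sgn}(kt)}|k|^{\frac12}\chi(k)^2\,dk,
\qquad Z:=x+\frac{y^2}{4t}.$$
Van der Corput's lemma and integration by parts show that
\begin{equation}\label{kernel}
|K|\ls|t|^{-\frac12}\lb t\rb^{-\frac12},\quad\text{and}\quad
|K|\ls|t|^{-\frac12}\lb Z\rb^{-2}\ \text{ if }|t|\le1\text{ or }|Z|\ge100|t| .
\end{equation}
The first bound, the usual $TT^*$ argument, and scaling yield the Strichartz estimates (cf.\ \cite{S})
\begin{gather}
\|P_Nu\|_{L^4}\ls\|u\|_{U^4},\label{L4}\\
\|P_Nu\|_{L^3_tL^6_{xy}}+N^{-\frac34}\|P_Nu\|_{L^4_tL^\infty_{xy}}+N^{-\frac12}\|P_Nu\|_{L^6}\ls\|u\|_{V^2}.
\label{str}
\end{gather}
We also have Bernstein's inequality
\begin{equation}\label{bern}
\|u_{N,M}\|_{L^\infty}\ls(NM)^{\frac12}\|u_{N,M}\|_{V^2}
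\end{equation}
and the Littlewood-Paley inequality $\|u\|_{L^p}^2\ls\sum\|u_{N,M}\|_{L^p}^2$ for $2\le p<\infty$.
Interpolating between $L^6$ and $L^\infty$ on each block we obtain
\begin{equation}\label{L3q}
\|u\|_{L^{3q}}\ls\|u\|_X .
\end{equation}
In particular the nonlinearity is well defined on $X$.

Our first lemma is a smoothing effect across the level sets of $Z$, near which $K$ is
concentrated.\footnote{For weights depending on $x-ct$, the identity in the proof is the KP-II version
of Kato's identity, cf.\ \cite{dBM}. The variable $Z$ is familiar from the long time asymptotics of KP
equations, see \cite{HIT} for KP-I.} From now on $C_0$ is a fixed large dyadic number.

\begin{lemma}\label{cone}
Let $N\ge C_0$, $f=P_Nf$, and $|c|\le101$. Then
$$\int_{\R^3}\lb Z-ct\rb^{-2}|W(t)f|^2\,dx\,dy\,dt\ls N^{-2}\|f\|_2^2 .$$
\end{lemma}

\begin{proof}
We may assume that $\hat f\in C_c^\infty$ and that $u=W(t)f$ is real. With $\omega=\pd_x^{-1}u_y$ we have
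$$\pd_t(u^2)+\pd_x\big(\pd_x^2(u^2)-3u_x^2-\omega^2\big)+2\pd_y(u\omega)=0 .$$
Let $h=\arctan$, with $h$ and its derivatives evaluated at $Z-ct$. Since $Z_y=\frac y{2t}$ and
$Z_t=-Z_y^2$, we get for $t\ne0$
$$\frac d{dt}\int hu^2\,dx\,dy=-\int h'\Big(3u_x^2+\big(\omega-\tfrac y{2t}u\big)^2\Big)\,dx\,dy
+\int(h'''-ch')u^2\,dx\,dy .$$
Here $|h'''-ch'|\ls h'=\lb Z-ct\rb^{-2}$. Moreover $u=N^{-1}\psi_N*_xu_x$, where $\psi_N=N\psi(N\cdot)$ for a
fixed Schwartz function $\psi$, and $|\psi_N|*_xh'\ls h'$. Hence
$$\int h'u^2\,dx\,dy\ls N^{-2}\int h'u_x^2\,dx\,dy .$$
For large $C_0$ the last term of the identity is therefore absorbed. Integrating over $t>0$ and over
$t<0$ we find $\int_{\R^3}h'u_x^2\ls\|f\|_2^2$. One more application of the last inequality gives the claim.
\end{proof}

The next lemma extends Hadac's estimate \cite{H} to an exponent larger than $2$ in the first factor,
and hence to $V^2$.

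\begin{lemma}\label{bil}
If $u=P_Nu$ and $v=P_{N'}v$, then
\begin{equation}\label{bilest}
\|uv\|_{L^2}\ls\Big(\frac{N'}N\Big)^{\frac12}\|u\|_{U^{8/3}}\|v\|_{U^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $N'>N/C_0$ this follows from \eqref{L4}. Otherwise we rescale to $N'=1$, $N\ge C_0$. We may take for
$v$ a free solution and for $u$ an atom $\sum_j1_{I_j}W(t)f_j$ with $f_j=P_Nf_j$. By the $TT^*$ argument it
suffices to show that $F\mapsto u\,K*(\bar uF)$ has norm $\ls N^{-1}$ on $L^2$.

Write $K=K_\infty+\sum_{D\le1}K_D$ with dyadic $D$, where $K_D=1_{\{D/2<|t|\le D\}}K$ and
$K_\infty=1_{\{|t|>1\}}K$. Keep the partition fixed, and let $u'$ be a second step function of the same kind,
with coefficients $f'=(f_j')$. Note that $\bar u$ is such a function, since $\phi$ is odd. The operators
$$A_DF:=u\,K_D*(u'F)\qquad(D\le1\text{ or }D=\infty)$$
depend bilinearly on the sequences $f$ and $f'$. By \eqref{kernel}, $|K_D|\ls\tilde K_D$ with the even
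majorants
$$\tilde K_D=D^{-\frac12}1_{\{|t|\le D\}}\lb Z\rb^{-2},\qquad
\tilde K_\infty=\lb Z\rb^{-2}+\int_{-101}^{101}\lb Z-ct\rb^{-2}\,dc .$$
Indeed, the last integral is $\gs|t|^{-1}$ if $|t|>1$ and $|Z|\le100|t|$. Schur's test gives
$$\|A_D\|^2\ls\big\|\tilde K_D*|u|^2\big\|_{L^\infty}\big\|\tilde K_D*|u'|^2\big\|_{L^\infty}.$$
We have $|u|^2\le\sum_j|W(t)f_j|^2$, and translates of free solutions are free solutions. So Lemma
\ref{cone} implies
$$\|A_D\|\ls D^{-\frac12}N^{-2}\|f\|_{\ell^2}\|f'\|_{\ell^2},\qquad
\|A_\infty\|\ls N^{-2}\|f\|_{\ell^2}\|f'\|_{\ell^2}.$$
On the other hand,
$$\|A_D\|\ls D^{\frac12}\|f\|_{\ell^\infty}\|f'\|_{\ell^\infty},\qquad
\|A_\infty\|\ls\|f\|_{\ell^4}\|f'\|_{\ell^4}.$$
The first of these bounds is Schur's test with $\lb Z\rb^{-2}\le1$. For the second we use \eqref{L4} and
the fact that convolution with $K_\infty$ maps $L^{4/3}$ into $L^4$. This follows from
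$\|W(t)\chi(D_x)^2\|_{L^{4/3}_{xy}\to L^4_{xy}}\ls|t|^{-\frac12}$ and the Hardy-Littlewood-Sobolev inequality.
For $f,f'$ in the unit ball of $\ell^{8/3}$, bilinear complex interpolation now yields
$$\|A_D\|\ls N^{-1}\min\big((N^2D)^{\frac12},(N^2D)^{-\frac14}\big),\qquad\|A_\infty\|\ls N^{-1}.$$
Summation over $D$ finishes the proof.
\end{proof}

For most positions of the $y$-frequencies \eqref{bilest} can be improved. Write $\lambda_j=\eta_j/k_j$, and
let $B_\kappa(u,v)$ be the part of the product $uv$ which comes from the pairs $(\xi_1,\xi_2)$ with
$|\lambda_1-\lambda_2|\ge\kappa$. To two blocks $(N,M)$ and $(N',M')$ we associate the numbers
$$\Lambda:=\max\Big(N,\frac MN\Big),\qquad\Lambda':=\frac{M'}{N'} .$$

\begin{lemma}\label{gain}
Let $u=P_{N,M}u$ and $v=P_{N',M'}v$ have $U^2$-norm one. Then
\begin{align}
\|B_\kappa(u,v)\|_{L^2}^2&\ls N'/\kappa,\label{ytrans}\\
\|uv\|_{L^2}^2&\ls\min(M,M')/\Lambda^{2}&&\text{if }N'\le N/C_0,\ \Lambda'\le\Lambda/C_0,\label{xtrans}\\
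\|uv\|_{L^2}^2&\ls(N'/N)(M/M')^{\frac13}&&\text{if }M\le M'.\label{cubic}
\end{align}
\end{lemma}

\begin{proof}
It suffices to consider free solutions. By Plancherel and Cauchy-Schwarz the left hand sides are bounded
by the supremum over $(\xi,\tau)$, $k\neq0$, of
$$J=\int\delta_0\big(\tau-\phi(\xi_1)-\phi(\xi_2)\big)\,d\xi_2,\qquad\xi_1=\xi-\xi_2 .$$
Here $\delta_0$ is the Dirac measure, and the integration is restricted to the frequencies in question. The
argument of $\delta_0$ has boundedly many zeros in either of the variables $k_2,\eta_2$, and
$\nabla\phi(\xi_j)=(3k_j^2+\lambda_j^2,-2\lambda_j)$. Integrating first in $\eta_2$ we get \eqref{ytrans}. In the
situation of \eqref{xtrans} we have $3k_1^2+\lambda_1^2\ge\frac14\Lambda^2$ and
$3k_2^2+\lambda_2^2\le\frac18\Lambda^2$, and we integrate first in $k_2$.

We turn to \eqref{cubic}. If $M\gs M'$, it follows from Lemma \ref{bil}. If $M/N\gs M'/N'$, its right hand
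side is $\gs1$, and \eqref{L4} applies. So let $M\ll M'$ and $M/N\ll M'/N'$. After splitting both factors
according to the sign of the $x$-frequency and conjugating them if necessary, we may assume $k_1,k_2>0$.
Then $k\ge\max(N,N')$, $|\eta|\sim M'$, and $|\lambda_1-\lambda_2|\sim M'/N'$. Hence $J\ls N'|E|/M'$, where $E$ is
the set of those $k_2$ which occur in the integral. It remains to show that
\begin{equation}\label{E}
|E|\ls\frac{M'}k\Big(\frac M{M'}\Big)^{\frac13}.
\end{equation}
Multiply the equation $\tau=\phi(\xi_1)+\phi(\xi_2)$ by $k_2$. Since $\eta_2^2=\eta^2+O(MM')$ and
$k_2\eta_1^2/k_1=O(MM')$, we obtain on $E$
$$3kk_2^3-3k^2k_2^2+(k^3-\tau)k_2-\eta^2=O(MM').$$
The complex roots of this cubic polynomial, ordered by $|r_1|\le|r_2|\le|r_3|$, have the sum $k$ and the
product $\frac{\eta^2}{3k}$. Dividing by $\eta^2$ we see that $|1-k_2/r_i|\ls(M/M')^{\frac13}\ll1$ for some $i$,
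and then $|r_i|\ls N'$. So $|E|\ls N'(M/M')^{\frac13}$, which proves \eqref{E} if $M'\gs kN'$.

Now let $M'\ll kN'$. From $|r_3|\ge\frac k3$ we get $|r_1|\le|\eta|/k\ll N'$, and therefore
$$|k_2-r_2|\,|k_2-r_3|\ls\frac{MM'}{kN'}\qquad\text{on }E .$$
If $k\le24N'$, this gives $|E|\ls(MM')^{\frac12}/k$. If $k>24N'$, then $|k_2-r_3|\ge\frac k4$, and
$|E|\ls MM'/(k^2N')\ls M/k$. Both bounds imply \eqref{E}.
\end{proof}

It is convenient to read these inequalities as trace estimates. Fix an interval $I$ of length $T$. A
\emph{measure at $(N,M)$} is a measure of the form
$$d\nu=N\,1_I(t)\,|u|^2\,dx\,dy\,dt,\qquad u=P_{N,M}u,\quad\|u\|_{V^2}\ls1 .$$
We call it \emph{strong} if even $\|u\|_{U^2}\ls1$. For a second block $(N',M')$ we put
\begin{gather*}
\rho:=\min\Big(1,\frac M{M'}\Big),\qquad
\theta=\theta(N',M'):=\min\Big(1,T\Big(N'M'+\frac{M'^2}{N'}\Big)\Big),\\
\gamma:=\begin{cases}\min(\Lambda/\Lambda',\Lambda'/\Lambda)&\text{if }N'\le N/C_0,\\
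\min(1,N/N')&\text{if }N'>N/C_0 .\end{cases}
\end{gather*}
Observe that $\sum_{N'}\gamma^\delta\ls1$ for fixed $M'$, and that $\sum_{M'}\gamma^\delta\ls1$ for fixed
$N'\le N/C_0$.

\begin{kor}\label{trace}
Let $\nu$ be a measure at $(N,M)$, $v=P_{N',M'}v$, and $2\le p<\infty$. Then
\begin{equation}\label{tr}
\|v\|_{L^p(\nu)}\ls(\gamma\rho\theta)^\delta N'^{\frac12}M'^{\frac12-\frac1p}\|v\|_{U^2}
\end{equation}
for some $\delta=\delta(p)>0$. If $l\ge4$, $p=2(l-2)$, and $\nu$ is strong, then the right hand side may be
multiplied by $\rho^{2\sigma/p}$.
\end{kor}

\begin{proof}
Let $\|v\|_{U^2}=1$. By \eqref{bern} it suffices to prove \eqref{tr} for $p=2$. Taking geometric means, we may
treat the three gains separately.

The gain $\rho^\delta$ follows from \eqref{cubic}, Lemma \ref{bil}, and \eqref{interp}. If $N'>N/C_0$, the gain
$\gamma^{\frac12}$ is a consequence of \eqref{L4}. If $N'\le N/C_0$, we have
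$N\|uv\|_{L^2}^2\ls\gamma N'\|u\|_{U^2}^2$. This is \eqref{ytrans} with $\kappa=\Lambda'/4$ for
$\Lambda'\ge C_0\Lambda$, it is \eqref{xtrans} for $\Lambda'\le\Lambda/C_0$, and it is Lemma \ref{bil} in between.
Then we use \eqref{interp} again. Finally, \eqref{bern} gives $\|v\|_{L^2(\nu)}^2\ls N'\cdot TNM'$. Here
$NM'\ls N'M'$ if $N'>N/C_0$, and $\gamma NM'\le M'^2/N'$ otherwise. Together with the gain in $\gamma$ this
yields the factor $\theta^\delta$.

For the second assertion we may assume $M\le M'$. We claim that
\begin{equation}\label{six}
N\int_{\R^3}|u|^2|v|^6\ls N'^3MM'=\rho N'^3M'^2 .
\end{equation}
If $N'>N/C_0$, the left hand side is at most
$N\|u\|_{L^\infty}^2\|v\|_{L^4}^4\|v\|_{L^\infty}^2\ls N^2MN'M'$. If $M'>NN'/C_0$, we use Bernstein's
inequality and \eqref{str} to bound it by
$$N\|u\|_{L^\infty_tL^2_xL^\infty_y}^2\|v\|_{L^6_tL^\infty_xL^6_y}^6\ls NMN'^4 .$$
In the remaining case \eqref{xtrans} applies and gives
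$N\|uv\|_{L^2}^2\|v\|_{L^\infty}^4\ls N^{-1}MN'^2M'^2$. Each of these bounds implies \eqref{six}.

Interpolating \eqref{six} with \eqref{bern}, we obtain \eqref{tr} with $\rho^{1/p}$ in place of
$(\gamma\rho\theta)^\delta$ for $p\ge6$. Interpolating it with the case $p=2$, we obtain the factor
$\rho^{1/(2p)}$ for $p=4$. Both exponents are strictly larger than $2\sigma/p$, because $2\sigma<1$ always and
$2\sigma=\frac13$ for $l=4$. A weighted geometric mean with \eqref{tr} completes the proof.
\end{proof}

We now sum over the blocks of $v$. For short times we shall use the quantity
$$[v]:=\sum_{N',M'}\theta(N',M')^\delta\,m_0(N',M')\|v_{N',M'}\|_{U^2}.$$

\begin{lemma}\label{sum}
Let $\nu$ be a measure at $(N,M)$, and let $v\in X$ be a finite sum of blocks.
\begin{enumerate}[(a)]
\item $\|v\|_{L^q(\nu)}\ls\min(\|v\|_X,[v])$.
\item If $v$ has its Fourier support in $\{|\eta|\ge M_1\}$, then
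$\|v\|_{L^q(\nu)}\ls(M/M_1)^\delta\|v\|_X$.
\item If $l\ge4$, $p=2(l-2)$, and $\nu$ is strong, then $\|v\|_{L^p(\nu)}\ls M^{\frac\sigma{l-2}}g(M)$. The
sequence $g$ depends only on $v$ and $T$, and $\|g\|_{\ell^2}\ls\min(\|v\|_X,[v])$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Put $v_{M'}=\sum_{N'}v_{N',M'}$ and
$$b(M')^2=\sum_{N'}\theta(N',M')^{2\delta}m_0(N',M')^2\|v_{N',M'}\|_{U^2}^2 ,$$
so that $\|b\|_{\ell^2}\le\min(\|v\|_X,[v])$. Summing \eqref{tr} over $N'$ we get
\begin{equation}\label{strip}
\|v_{M'}\|_{L^p(\nu)}\ls\rho^\delta M'^{\frac1q-\frac1p}\,b(M'),\qquad2\le p<\infty .
\end{equation}
For $p=q$ this proves (b). In the situation of (c) we have
$\frac1q-\frac1p=\frac{2\sigma}p=\frac\sigma{l-2}>0$, and \eqref{strip} holds with the additional factor
$\rho^{2\sigma/p}$. So (c) is true with $g(M)=\sum_{M'}\min(M/M',M'/M)^\delta b(M')$.

\medskip

2. We prove (a) for $q\ge3$. Choose $2\le p_-<q<p_+<\infty$ with $\frac1{p_-}+\frac1{p_+}=\frac2q$. For
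$M_1\le\dots\le M_q$ we estimate $v_{M_1}$ in $L^{p_+}(\nu)$, $v_{M_q}$ in $L^{p_-}(\nu)$, and the other factors in
$L^q(\nu)$. Then \eqref{strip} gives
$$\int|v|^q\,d\nu\ls\sum_{M_1\le\dots\le M_q}\Big(\frac{M_1}{M_q}\Big)^\delta b(M_1)\cdots b(M_q)
\ls\|b\|_{\ell^q}^q\le\|b\|_{\ell^2}^q .$$

\medskip

3. Let $q=2$, i.e.\ $l=3$. The bound by $[v]$ is immediate from \eqref{tr}. For the bound by $\|v\|_X$ we
absorb $1_I$ into $u$. If $N'>N/C_0$, then \eqref{L4} and the Littlewood-Paley inequality give
$\|P_{N'}v\|_{L^2(\nu)}\ls(N/N')^{\frac12}\|v\|_X$. If $N'\le N/C_0$, we put $\mu(N')=N^2N'/8$. Lemma \ref{bil} and
\eqref{mod} show that
$$\|Q_{\ge\mu(N')}P_{N'}v\|_{L^2(\nu)}\ls N^{-1}\|\LL P_{N'}v\|_{L^2}\ls\frac{N'}N\|v\|_* .$$
Both contributions can be summed over $N'$. It remains to estimate the sum of the functions
$Q_{<\mu(N')}v_{N',M'}$ with $N'\le N/C_0$. Let $v_1,v_2$ be two of them, belonging to blocks $(N_1,M_1)$ and
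$(N_2,M_2)$ with $N_1\le N_2$. Write $a_j=N_j^{\frac12}\|v_{N_j,M_j}\|_{U^2}$, let $\gamma_j$ be the corresponding
values of $\gamma$, and put
$$\Gamma(u,u'):=N\int_{\R^3}uv_1\,\overline{u'v_2}$$
for $u,u'$ in the block $(N,M)$. By \eqref{tr} we have $|\Gamma(u,u)|\ls(\gamma_1\gamma_2)^\delta a_1a_2$. In the
next step we show that also
\begin{equation}\label{orth}
|\Gamma(u,u)|\ls(N_1/N_2)^{\frac18}a_1a_2 .
\end{equation}
The geometric mean of these two bounds can be summed, first over $M_1,M_2$ and then over $N_1\le N_2$. The
result is $\ls\|v\|_X^2$, which proves (a).

\medskip

4. By Lemma \ref{bil} we have $|\Gamma(u,u')|\ls a_1a_2\|u\|_{U^{8/3}}\|u'\|_{V^2}$. In view of \eqref{interp},
it therefore suffices for \eqref{orth} to show that
$$|\Gamma(u,u')|\ls(N_1/N_2)^{\frac14}a_1a_2\qquad\text{if }N_1\ll N_2,\quad\|u\|_{U^2}=\|u'\|_{V^2}=1 .$$
We split $u$ and $u'$ at the modulation $\mu=\mu(N_2)$. If one of them carries $Q_{\ge\mu}$, we place it in $L^2$
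and the other one in $L^\infty_tL^2_{xy}$. By \eqref{mod} and \eqref{str} this contributes
$$\ls N\mu^{-\frac12}\|v_1\|_{L^4_tL^\infty_{xy}}\|v_2\|_{L^4_tL^\infty_{xy}}\ls(N_1/N_2)^{\frac14}a_1a_2 .$$
So we may replace $u,u'$ by $Q_{<\mu}u$, $Q_{<\mu}u'$. Then all four factors have modulation at most $\mu$. In the
resonance identity
$$\phi(\xi_1+\xi_2)-\phi(\xi_1)-\phi(\xi_2)=3kk_1k_2+\frac{k_1k_2}k(\lambda_1-\lambda_2)^2,\qquad k=k_1+k_2,$$
the two terms on the right have the same sign. Hence $u'v_2$ has its Fourier support in
$\{|\tau-\phi(\xi)|\ge N^2N_2\}$, while that of $uv_1-B_\kappa(u,v_1)$ lies in
$$\{|\tau-\phi(\xi)|\le CN_1(N^2+\kappa^2)+2\mu\}.$$
These sets are disjoint for $\kappa=cN(N_2/N_1)^{\frac12}$ with a small constant $c$. Now \eqref{ytrans} and Lemma
\ref{bil} give
$$|\Gamma(u,u')|\le N\|B_\kappa(u,v_1)\|_{L^2}\|u'v_2\|_{L^2}\ls(N/\kappa)^{\frac12}a_1a_2
\sim(N_1/N_2)^{\frac14}a_1a_2 .\qedhere$$
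\end{proof}

With these tools at hand we turn to the multilinear estimate.

\begin{proof}[Proof of Theorem \ref{mult}]\hfill

1. By density and \eqref{L3q} we may assume that the $u_j$ are finite sums of blocks. Their product then lies in
$L^1_tL^2_{xy}$, by \eqref{str} and \eqref{bern}. We postpone the seminorm $\|\cdot\|_*$ to Step 4. In view of
\eqref{dual} we have to bound the $\ell^2_{N_0,M_0}$-norm of
$$m(N_0,M_0)\sup_wN_0\Big|\int_{I\times\R^2}w\,u_1\cdots u_l\Big|,\qquad w=P_{N_0,M_0}w,\quad\|w\|_{V^2}\le1 .$$
Let $\nu_0$ be the measure at $(N_0,M_0)$ defined by $w$, and fix a dyadic number $c\le\frac1{2l}$. We split each
$u_j$ into four parts, according to whether or not $|k|\ge cN_0$, and whether or not $|\eta|\ge cM_0$. In a nonzero
term some factor is large in $k$ and some factor is large in $\eta$. After renumbering, the term is therefore of
one of the following two types.
\begin{enumerate}[(I)]
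\item The first factor has $|k|\ge cN_0$ and $|\eta|\ge cM_0$.
\item The first factor has $|k|\ge cN_0$, $|\eta|<cM_0$, and the second one has $|k|<cN_0$, $|\eta|\ge cM_0$.
\end{enumerate}
The other factors $v_j$ are projections of the $u_j$ onto unions of blocks. Such projections increase neither
$\|\cdot\|_X$ nor $[\,\cdot\,]$. We decompose the first factor into its blocks $\tilde u_1=P_{N_1,M_1}u_1$, and denote
by $\nu_1$ the strong measure at $(N_1,M_1)$ defined by $\tilde u_1/\|\tilde u_1\|_{U^2}$.

\medskip

2. For a term of type (I), the inequalities of Cauchy-Schwarz and H\"older give
$$N_0\int_{I\times\R^2}|w\tilde u_1v_2\cdots v_l|\le\Big(\frac{N_0}{N_1}\Big)^{\frac12}\|\tilde u_1\|_{U^2}
\prod_{j\ge2}\|v_j\|_{L^q(\nu_0)}^{\frac12}\|v_j\|_{L^q(\nu_1)}^{\frac12}.$$
We apply Lemma \ref{sum}(a). If $M_1\ge4M_0$, then one of $v_2,\dots,v_l$ must have $|\eta|\ge cM_1$. In this case we
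first split these factors at $|\eta|=cM_1$, and use Lemma \ref{sum}(b) for the $L^q(\nu_0)$-norm of a large one. Since
$m(N_0,M_0)\ls m(N_1,M_1)$, the contribution of type (I) is at most a constant times
$$\sum_{N_1\ge cN_0}\ \sum_{M_1\ge cM_0}\Big(\frac{N_0}{N_1}\Big)^{\frac12}\Big(\frac{M_0}{M_1}\Big)^\delta
m(N_1,M_1)\|P_{N_1,M_1}u_1\|_{U^2}\prod_{j\ge2}\|u_j\|_X .$$
By Young's inequality its $\ell^2_{N_0,M_0}$-norm is $\ls\|u_1\|_{X_m}\prod_{j\ge2}\|u_j\|_X$.

\medskip

3. For a term of type (II) we also decompose the second factor, into blocks $\tilde u_2=P_{N_2,M_2}u_2$. Now
$N_2<cN_0\le N_1$ and $M_1<cM_0\le M_2$. We claim that
\begin{multline}\label{typeII}
N_0\int_{I\times\R^2}|w\tilde u_1\tilde u_2v_3\cdots v_l|\\
\ls\Big(\frac{N_0}{N_1}\Big)^{\frac12}\Big(\frac{M_0}{M_2}\Big)^\delta(\gamma\theta)^\delta\,G(M_1)\,m_0(N_2,M_1)
\|\tilde u_1\|_{U^2}\|\tilde u_2\|_{U^2}.
\end{multline}
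Here $\theta=\theta(N_2,M_2)$, we have $\sum_{N_2}\gamma^\delta\ls1$ when the other frequencies are fixed, and $G$ is a
sequence, depending on $(N_0,M_0)$, with
$$\|G\|_{\ell^2}\ls\prod_{j\ge3}\min(\|u_j\|_X,[u_j]).$$
If $l\ge4$, the left hand side of \eqref{typeII} is bounded by
$$\Big(\frac{N_0}{N_1}\Big)^{\frac12}\|\tilde u_1\|_{U^2}\|\tilde u_2\|_{L^2(\nu_0)}\prod_{j\ge3}\|v_j\|_{L^{2(l-2)}(\nu_1)} .$$
We use \eqref{tr} for $\tilde u_2$ and Lemma \ref{sum}(c) for the $l-2$ factors $v_j$. The latter produce
$M_1^\sigma G(M_1)$, where $G$ is the product of their sequences $g$. If $l=3$, we pair the factors the other way and
obtain the bound
$$\Big(\frac{N_0}{N_1}\Big)^{\frac12}\|\tilde u_1\|_{U^2}\|\tilde u_2\|_{L^2(\nu_1)}\|v_3\|_{L^2(\nu_0)} .$$
Now \eqref{tr} provides the factor $(M_1/M_2)^\delta=(M_1/M_0)^\delta(M_0/M_2)^\delta$. By Lemma \ref{sum}(a) we may take
$G(M_1)=1_{\{M_1<M_0\}}(M_1/M_0)^\delta\min(\|u_3\|_X,[u_3])$. This proves \eqref{typeII}.

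Admissibility of $m$ implies
$$m(N_0,M_0)\,m_0(N_2,M_1)\ls m(N_1,M_2)\,m(N_2,M_1)\le m(N_1,M_1)\,m(N_2,M_2).$$
We sum over $N_2$ and then over $M_1$ by Cauchy-Schwarz. The contribution of type (II) is thus at most a constant times
$$\sum_{N_1\ge cN_0}\Big(\frac{N_0}{N_1}\Big)^{\frac12}\alpha(N_1)\sum_{M_2\ge cM_0}\Big(\frac{M_0}{M_2}\Big)^\delta\beta(M_2)
\prod_{j\ge3}\|u_j\|_X ,$$
where
\begin{align*}
\alpha(N_1)^2&=\sum_{M_1}m(N_1,M_1)^2\|P_{N_1,M_1}u_1\|_{U^2}^2,\\
\beta(M_2)^2&=\sum_{N_2}m(N_2,M_2)^2\|P_{N_2,M_2}u_2\|_{U^2}^2 .
\end{align*}
Its $\ell^2_{N_0,M_0}$-norm is $\ls\|u_1\|_{X_m}\|u_2\|_{X_m}\prod_{j\ge3}\|u_j\|_X$.

\medskip

4. For $l=3$ we have $\LL\NN_I=1_I\pd_x(u_1u_2u_3)$, so that
$$\|\NN_I(u_1,u_2,u_3)\|_*\ls\prod_{j=1}^3\|u_j\|_{L^6(I\times\R^2)}\ls\prod_{j=1}^3\min(\|u_j\|_X,[u_j]).$$
Here we used \eqref{L3q} and the bound
$\|v_{N,M}\|_{L^6(I\times\R^2)}\ls\min(N^{\frac12},T^{\frac16}(NM)^{\frac13})\|v_{N,M}\|_{U^2}$. Since $m\gs m_0$, the proof of
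\eqref{multest} is complete.

It remains to extract the powers of $T$. We have $[v]\le C_{\cS}T^\delta\|v\|_X$ if $v$ has its Fourier support in $\cS$,
and $[v]\ls T^\delta\|v\|_{X_m}$ for all $v$ if \eqref{subcrit} holds. In Step 2 each norm $\|v_j\|_{L^q(\nu_1)}$, $j\ge2$, may
be estimated by $[u_j]$. In Step 3 each $u_j$ with $j\ge3$ may be measured by $[u_j]$, and $u_2$ comes with the factor
$\theta^\delta$. So in every term a power of $T$ can be gained from any one factor other than the first. This gives both
improvements.
\end{proof}

\begin{proof}[Proof of Theorems \ref{crit} and \ref{inhom}]\hfill

1. Suppose first that $H$ has an admissible weight $m$. We allow complex data; real data lead to real solutions. We have
$\|W(t)u_0\|_{X_m}\ls\|u_0\|_H$. So for small data \eqref{multest} with $I=\R$ shows that
$u\mapsto W(t)u_0+\NN_I(u,\dots,u)$ is a contraction of a small ball in $X_m$. Each block of $W(-t)u(t)$ is continuous and has
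limits at $\pm\infty$, and the blocks converge in $H$ uniformly in $t$. This gives continuity and scattering. The bound in
$L^{3q}$ is \eqref{L3q}.

For (ii) let $f\in H$, $R=1+\|f\|_H$, and $0<r\ll R^{-1}$. Choose a finite union $\cS$ of blocks with
$\|f-P_{\cS}f\|_H\le r$, and put $z=W(t)P_{\cS}f$. For $\|u_0-f\|_H<r$ we look for a solution $u=z+h$ with
$\|h\|_{X_m}\le Cr$. Every term in the expansion of $\NN_I(u,\dots,u)$ contains two factors $z$ or two factors $h$. Hence its norm
is $\ls C_{\cS}T^\delta R^l+Rr^2$, and its Lipschitz constant with respect to $h$ is $\ls C_{\cS}T^\delta R^{l-1}+Rr$. For small $T$
we obtain a contraction. Under \eqref{subcrit} no splitting is needed, and $T$ depends only on $R$. In all cases the
contraction is a polynomial in $u_0$ and the unknown, so its fixed point depends holomorphically on $u_0$.

To prove uniqueness, let $u,\tilde u\in X_m$ be two solutions which agree at some time, say at $t=0$. On a short interval $I$
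their difference coincides with $d=\NN_I(u,\dots,u)-\NN_I(\tilde u,\dots,\tilde u)$. Thus $d$ is a sum of terms
$\NN_I(d,w_2,\dots,w_l)$ with $w_j\in\{u,\tilde u\}$. Split $w_j=P_{\cS}w_j+(1-P_{\cS})w_j$, with $\cS$ so large that the second
part is small in $X_m$. Since $l-1\ge2$, Theorem \ref{mult} gives $\|d\|_{X_m}\le\frac12\|d\|_{X_m}$ for short $I$. Hence $d=0$, and
uniqueness follows by continuation.

\medskip

2. The weights $m_0$ and $\lb N\rb^{s_1}\lb M\rb^{s_2}$ with $s_1\ge\frac12$, $s_2\ge\sigma$ are admissible. This proves Theorem
\ref{crit} and part (b) of Theorem \ref{inhom}. For part (a) we put $\sigma_1=s_1-\e\ge0$, $\sigma_2=s_2+\e$, and
$$\tilde m(N,M):=\lb N\rb^{\sigma_1}\big(\lb N\rb^2+M\big)^{\sigma_2}.$$
The conditions \eqref{range} read $\sigma_2\ge\sigma$ and $\sigma_1+2\sigma_2\ge\frac12+2\sigma$, and they imply
$\tilde m\ge\lb N\rb^{\frac12}(\lb N\rb^2+M)^\sigma\ge m_0$. Inequality \eqref{sub} holds because $(\lb N\rb^2+M)/(\lb N\rb^2+M')$ is
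nonincreasing in $N$ for $M'\le M$. So $\tilde m$ is admissible. If the inequalities in the theorem are strict, then in both cases
$m_0/m\ls\min(N^{\frac12},N^{-\beta})\lb M\rb^{-\beta}$ for some $\beta>0$, with $m=\tilde m$ in case (a). This implies
\eqref{subcrit}.

\medskip

3. It remains to pass from $\tilde m$ to $m_s$. We have $m_s\sim\tilde m$ for $N\ge1$. For $N<1$ we have
$\tilde m\ls m_s\ls N^{-1}\lb M\rb^{\sigma_2}$, because $\e\le1$. The factor $N^{-1}$ is cancelled by the derivative in the
nonlinearity. Hence \eqref{dual}, \eqref{L4}, and the dual Littlewood-Paley inequality give
$$\Big(\sum_{N<1,\,M}m_s^2\,\|P_{N,M}\NN_I(u_1,\dots,u_l)\|_{U^2}^2\Big)^{\frac12}
\ls\|\lb D_y\rb^{\sigma_2}(u_1\cdots u_l)\|_{L^{4/3}} .$$
By the Kato-Ponce inequality \cite{GO} in $y$ and H\"older's inequality in $(x,t)$, the right hand side is
$$\ls\sum_j\|\lb D_y\rb^{\sigma_2}u_j\|_{L^4}\prod_{i\ne j}\|u_i\|_{L^{2q}}\ls\prod_j\|u_j\|_{X_{\tilde m}} .$$
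In the last step we used \eqref{L4}, \eqref{L3q}, and $4\le2q\le3q$. So $\NN_I$ maps $X_{\tilde m}^l$ boundedly into $X_{m_s}$. For
$u_0\in H^{(s)}$, the solution $u=W(t)u_0+\NN_I(u,\dots,u)$ constructed in $X_{\tilde m}$ therefore belongs to $X_{m_s}$ and depends
analytically on $u_0$ in that space.
\end{proof}

We finish with the counterexamples. Like those of Molinet, Saut, and Tzvetkov \cite{MST} for KP-I, they come from the interaction of
high and low frequencies.

\begin{proof}[Proof of Theorem \ref{sharp}]\hfill

1. Let $1\le N'\le N$ with $N$ large, and put $M'=NN'$,
$$R=[N',2N']\times[M',2M'],\qquad R_1=R+(N,0),\qquad R_0=lR+(N,0).$$
Define real data by $\hat f=1_R+1_{-R}$ and $\hat g=1_{R_1}+1_{-R_1}$. Let $t=c/(N^2N')\le T$ with a small constant $c$, and let
$$F:=\NN_{\R}(Wg,Wf,\dots,Wf)(t).$$
Suppose that $\xi=\xi_1+\dots+\xi_l\in R_0$ with $\xi_1\in\pm R_1$ and $\xi_2,\dots,\xi_l\in\pm R$. Then $\phi(\xi)-\phi(\xi_1)$ and
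$\phi(\xi_2),\dots,\phi(\xi_l)$ are all $O(N^2N')$. So there is no cancellation in the Duhamel integral, and
$|\hat F|\gs Nt\,1_{R_1}*1_R*\dots*1_R$ on $R_0$. Since $|R|=N'M'$ and $Nt=c/M'$, we obtain
\begin{equation}\label{lower}
\|\hat F\|_{L^2(R_0)}\gs\frac{|R|^{q+\frac12}}{M'}\sim\|g\|_2\,\|f\|_{\Hc}^q .
\end{equation}
Note that each of our weights is essentially constant on $R_0\cup R_1$.

\medskip

2. Assume that $S$ is $l$ times differentiable at $0$. By Theorem \ref{crit}, its $l$-th derivative in the directions $g,f,\dots,f$
equals $l!\,F$ at time $t$. Hence $\|F\|_H\ls\|g\|_H\|f\|_H^q$, and \eqref{lower} forces $\|f\|_{\Hc}\ls\|f\|_H$, uniformly in $N$ and $N'$.
For $N'=1$ this says $N^\sigma\ls N^{s_2+\e}$. For $N'=N$ it says $N^{\frac12+2\sigma}\ls N^{s_1+2s_2+\e}$. Letting $N\to\infty$ we obtain
\eqref{range}, which proves (a).

\medskip

3. For (b) take $N'=1$, and normalize so that $\|f\|_{\Hc}=\|g\|_H=1$. Then $\|f\|_H\to0$ as $N\to\infty$. The weight of $H$ on $R_1$ is
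$\gs N^{\frac12+\sigma}$, by the second inequality in \eqref{range} and $s_2<\sigma$. Thus $\|g\|_{\Hc}\ls1$. By \eqref{lower} there is a
complex linear functional $\psi$ of norm one on $H$, depending only on the frequencies in $R_0$, with $|\psi(F)|\gs1$. Its norm on $\Hc$
is comparable to $\|g\|_{\Hc}^{-1}$.

Let $\Phi$ be the flow of Theorem \ref{crit} at time $t$. It is holomorphic and Lipschitz on a ball of complex data, with radius and
Lipschitz constant independent of $t$. Therefore the functions
$$h_N(\alpha,\beta):=\psi\big(\Phi(\alpha g+\beta f)-\Phi(\beta f)-\Phi(\alpha g)\big)$$
are holomorphic and uniformly bounded on a fixed bidisc. If $S$ were uniformly continuous near $0$, then $h_N(\alpha,\beta)\to0$ for all
small real $\alpha,\beta$. By Montel's theorem and the identity theorem, every Taylor coefficient of $h_N$ would tend to zero. But the
coefficient of $\alpha\beta^q$ is $l\,\psi(F)$, a contradiction.
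\end{proof}

\end{document}
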